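\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\mathsf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{Resonance in positive characteristic and\\ the size of divisible point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of an odd prime $p$, and $r$ a divisor of $q$ with $1<r<q$. Let $S$ be a nonempty subset of $\PG(n,q)$ meeting every hyperplane in a multiple of $r$ points, and write $|S|=(r-1)q+r+\delta$. Ball, Blokhuis, G\'acs, Sziklai and Weiner proved $\delta\geq (p-2)r$, extending the nonexistence of maximal arcs in odd order. That bound does not grow with $q$. We prove $\delta>\sqrt q/5$, and also $\delta M\geq q/10$, where $M$ is the largest number of points of $S$ on a hyperplane. For $r=p$ the second inequality is sharp up to a factor depending only on $p$.

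In the plane, $S$ defines a resonant weight on the arrangement of all $\F_q$-lines. This weight determines a surface in the flag variety, of degree $\delta$ over the space of lines, and the bounds come from studying its components.
\end{abstract}

\section{Resonance and divisible sets}

Over a field of positive characteristic, the incidence matrix of a line arrangement can have a much larger kernel than it has in characteristic zero. Falk \cite{Fa07} showed how this kernel gives rise to resonance, that is, to vanishing products in the Orlik--Solomon algebra, and thereby accounted for several phenomena that occur only in characteristic $p$. In this paper we use that mechanism on an extremal problem of finite geometry.

Let $q=p^h$ with $p$ prime, and let $r$ be a divisor of $q$ with $1<r<q$. A nonempty set $S\subseteq \PG(n,q)$, $n\geq 2$, is {\em $r$-divisible} if every hyperplane contains a multiple of $r$ of its points. Such sets correspond to projective linear codes whose length and weights are divisible by $r$. The problem is to find how small $S$ can be. Define the {\em excess} $\delta$ of $S$ by
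$$|S|=(r-1)q+r+\delta .$$
In the plane, counting along the lines through a point of $S$ gives $\delta\geq 0$, and the sets of excess zero are the maximal arcs of degree $r$.

For $p=2$ maximal arcs of every degree exist, by a construction of Denniston \cite{De69}. For odd $p$ there are none, by the theorem of Ball, Blokhuis and Mazzocca \cite{BBM}; see also \cite{BB}. The strongest quantitative form of this theorem known to us is due to Ball, Blokhuis, G\'acs, Sziklai and Weiner \cite{BBGSW}: every $r$-divisible set in $\PG(n,q)$ satisfies
\begin{equation}\label{old}
|S|\geq (r-1)q+(p-1)r,\qquad\text{that is,}\qquad \delta\geq (p-2)r .
\end{equation}
Equality occurs, for instance, when $r=p$ and $q=p^2$. The bound leaves open whether, for a fixed odd $r$, the excess can stay bounded as $q$ grows.

We show that it cannot. Let $p$ be odd, and let $M$ be the largest number of points of $S$ on a hyperplane. Theorem~\ref{main} states that
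$$\delta>\frac{\sqrt q}{5}\qquad\text{and}\qquad \delta M\geq \frac{q}{10}.$$
The first inequality improves \eqref{old} whenever $q\geq 25(p-2)^2r^2$. In particular, for each odd $r$, equality in \eqref{old} holds for at most finitely many $q$. The second shows that the excess is at least linear in $q$ when $M$ is bounded. For $r=p$ and any fixed bound $M\geq p^2$ this is the true order of growth, by Example~\ref{bounded}. We do not determine the exact minimum. Without a bound on $M$, a gap remains between $\sqrt q/5$ and the examples known to us, whose excess is of order $q$.

The argument takes place in the dual plane, where $S$ becomes an arrangement of lines. Its characteristic function lies in the kernel of the incidence matrix of $\PG(2,q)$, so it is resonant with every other element of that kernel. This pins down the gradient of the defining polynomial up to a scalar factor, and that factor turns out to be the restriction of a form $\Theta$ of bidegree $(\delta,r-2)$ on the flag variety. Some component of $\Theta$ must be not too inseparable over the space of lines. Such a component contains few fibres over points, yet every line of the arrangement has to meet it in these fibres. Comparing the two counts gives the bounds.

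Several ingredients are borrowed. Proposition~\ref{res} is the resonance criterion of \cite{Fa97,LY00}, in the characteristic-free setting of \cite{Fa07}, read in terms of logarithmic forms. The polynomial $\sigma$ in the proof of Theorem~\ref{active}, and the idea of showing that a low-degree polynomial is divisible by a $(p-1)$-st power of the defining polynomial, come from \cite{BB} and are central to \cite{BBGSW}. The surface $X$ of Section~\ref{sect-form} is a well-known Deligne--Lusztig surface \cite{DL}. Counting zeros of a resultant along a pencil is a standard device in finite geometry; see \cite{SW}. What we add is the form $\Theta$ and the analysis of its components.

Section~\ref{sect-form} constructs $\Theta$ and describes its restrictions to lines. Section~\ref{sect-lines} studies its factors and proves the main theorem. Section~\ref{sect-ex} contains examples bearing on the sharpness of the bounds and on the hypotheses.

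\section{The form attached to a divisible arrangement}
\label{sect-form}

In this section and the next, $p$ is odd. Thus $3\leq r\leq q/3$. Let $\kk$ be an algebraic closure of $\F_q$. Points and lines of $\PP^2=\PP^2(\kk)$ defined over $\F_q$ are called {\em rational}. For each rational line $H$ fix a defining linear form $\alpha_H$ with coefficients in $\F_q$. We allow a few repeated lines, since these arise when a set in $\PG(n,q)$ is projected to a plane.

\begin{definition}
Let $\A$ be a nonempty multiset of rational lines, of size $s$. Write $m_P$ for the number of its lines through a rational point $P$, counted with multiplicity. A line of multiplicity one is {\em simple}, and $s_1$ is the number of simple lines. We call $\A$ a {\em divisible arrangement} if $r$ divides every $m_P$ and $s_1\geq 9s/10$.
\end{definition}

Fix a divisible arrangement $\A$, with defining polynomial $Q=\prod_{H\in\A}\alpha_H$. Set $\delta=s-(r-1)q-r$, and let $M$ be the largest value of $m_P$ at a rational point of a simple line. If $H$ is simple, the sum of $m_P$ over its rational points is $s+q$. Hence
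\begin{equation}\label{count}
\sum_{P\in H}(m_P-r)=\delta,
\end{equation}
and each term is a nonnegative multiple of $r$. It follows that $\delta\geq 0$, that $r$ divides $\delta$ and $s$, and that $r\leq M\leq \delta+r$.

Our goal is $\delta M\geq q/10$. Until the end of the proof of Theorem~\ref{plane} we assume, to the contrary, that
\begin{equation}\label{contrary}
\delta M<q/10 .
\end{equation}
Then $r\delta<q/10$. Either $\delta=0$, or $r\leq\delta<q/30$. In both cases
\begin{equation}\label{small}
3r+\delta\leq q\qquad\text{and}\qquad r+\delta+r\delta\leq q .
\end{equation}

\subsubsection*{Resonant weights}
A {\em weight} $\lambda$ assigns an element $\lambda_H\in\kk$ to each rational line. Let $K$ be the space of weights with $\sum_{H\ni P}\lambda_H=0$ for every rational point $P$. In the notation of \cite{Fa07} this is $K(\Gamma,\kk)$, where $\Gamma$ is the graph with no edges. By the resonance criterion, any two elements of $K$ have product zero in the Orlik--Solomon algebra. We need the corresponding fact for the forms $\omega_\lambda=\sum_H\lambda_H\,d\alpha_H/\alpha_H$ on $\kk^3$.

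\begin{proposition}\label{res}
If $\lambda,\eta\in K$, then $\omega_\lambda\wedge\omega_\eta=0$.
\end{proposition}

\begin{proof}
Let $\omega_{\lambda,P}$ be the part of $\omega_\lambda$ involving the lines through $P$. Two distinct rational lines share exactly one rational point, so $\omega_\lambda\wedge\omega_\eta=\sum_P\omega_{\lambda,P}\wedge\omega_{\eta,P}$. The coefficients of $\omega_{\lambda,P}$ sum to zero. Hence this form is a multiple of $dt$, where $t$ is the ratio of two independent linear forms vanishing at $P$. The same holds for $\omega_{\eta,P}$, so every term vanishes.
\end{proof}

For $x=(x_1,x_2,x_3)$ write $x^q=(x_1^q,x_2^q,x_3^q)$, and let
$$u(x)=x\times x^q$$
be the cross product. The common zeros of $u_1,u_2,u_3$ are the rational points. At any other point $x$, the vector $u(x)$ gives the line joining $x$ to $x^q$.

\begin{corollary}\label{grad}
There is a form $A$ of degree $(r-2)(q+1)+\delta$ with $\nabla Q=A\,u$. It has multiplicity at least $r-2$ at every rational point.
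\end{corollary}

\begin{proof}
The multiplicities of $\A$ define a weight $\lambda\in K$ with $\omega_\lambda=dQ/Q$. Up to scalars, $u_1$ and $u_2$ are the products of the rational lines through $(1,0,0)$ and through $(0,1,0)$. Every rational point lies on $1$ or $q+1$ lines of each pencil. So the difference $\eta$ of the two pencils lies in $K$, and direct calculation gives
$$\omega_\eta=\frac{u_2\,du_1-u_1\,du_2}{u_1u_2}=\frac{x_3^q}{u_1u_2}\,(u\cdot dx).$$
By Proposition~\ref{res}, $\nabla Q$ is parallel to $u$. The $u_i$ have no common factor, so $\nabla Q=Au$ with $A$ a form of degree $s-q-2=(r-2)(q+1)+\delta$.

Let $P$ be a rational point. After a rational change of coordinates, $P$ is the origin of the chart $x_3=1$, where $u_1=x_2-x_2^q$ and $u_2=x_1^q-x_1$. It suffices to show that $Q-Q(P)$ has multiplicity at least $r$ at $P$. This is clear if $m_P>0$. If $m_P=0$, the restriction of $Q$ to a rational line through $P$ is an $r$-th power, since its zeros have the orders $m_{P'}$. So for $0<j<r$, the part of $Q$ of degree $j$ vanishes in all $q+1$ rational directions, and is therefore zero.
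\end{proof}

\subsubsection*{Passage to the flag variety}
A nonzero vector $y$ represents the line $\{x\mid x\cdot y=0\}$. Let $\Fl\subset\PP^2\times\PP^2$ be the flag variety, defined by $x\cdot y=0$. Let $X\subset\Fl$ be the divisor $x^q\cdot y=0$, of bidegree $(q,1)$.

In the chart $x_3=1$, the equation of $X$ is $(x_1^q-x_1)y_1+(x_2^q-x_2)y_2=0$, and the two coefficients are local parameters at each rational point. So $X$ is the blow-up of $\PP^2$ at the rational points, embedded as the closure of the graph of $u$. Sections of $\cO_X(a,b)$, for $b\geq0$, correspond under $y=u(x)$ to forms of degree $a+b(q+1)$ with multiplicity at least $b$ at every rational point.

\begin{proposition}\label{theta}
There is a form $\Theta(x,y)$ of bidegree $(\delta,r-2)$ with $A(x)=\Theta(x,u(x))$.
\end{proposition}

\begin{proof}
By Corollary~\ref{grad}, $A$ is a section of $\cO_X(\delta,r-2)$. Line bundles on $\PP^2\times\PP^2$ have no first cohomology, so sections on $\Fl$ are given by forms. It remains to prove $H^1(\Fl,\cO(-d,b))=0$ for $d=q-\delta$ and $b=r-3$. This group is the kernel of multiplication by $x\cdot y$ on
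$$H^2(\PP^2,\cO(-d-1))\otimes H^0(\PP^2,\cO(b-1)).$$
There is nothing to prove if $b=0$. Otherwise let $\varphi=\sum_{j=0}^{b-1}y_1^j\varphi_j$ be in the kernel, with $\varphi_j$ free of $y_1$, and put $\varphi_b=0$. Then
$$x_1\varphi_j=-(x_2y_2+x_3y_3)\varphi_{j+1}.$$
Descending induction on $j$ gives $x_1^b\varphi=0$. Likewise $x_2^b\varphi=x_3^b\varphi=0$.

The group $H^2(\PP^2,\cO(-d-1))$ has as basis the monomials $x_1^{-i}x_2^{-j}x_3^{-l}$ with $i,j,l\geq1$ and $i+j+l=d+1$. Those occurring in $\varphi$ must have $i,j,l\leq b$. But $d+1>3b$ by \eqref{small}, so $\varphi=0$.
\end{proof}

\subsubsection*{Restriction to lines}
For a form $\Phi(x,y)$ and a line $y$, let $\Phi_y$ denote the binary form obtained by restricting $\Phi(\,\cdot\,,y)$ to that line.

\begin{proposition}\label{lines}
\begin{enumerate}
\item If $H$ is simple, then $\Theta_H$ is nonzero, vanishes to order exactly $m_P-r$ at each rational point $P\in H$, and has no other zeros.
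\item If $P$ is a rational point of a simple line, and $y$ is any line through $P$, then $\Theta_y$ vanishes to order at least $m_P-r$ at $P$.
\item For every line $y$, the form $\Theta_y$ is a $p$-th power.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y$ be the coefficient vector of $\alpha_H$. Along $H$ we have $\nabla Q=(Q/\alpha_H)\,y$ and $u=U\,y$. Here $U$ is a binary form of degree $q+1$ with simple zeros at the rational points. Hence $(Q/\alpha_H)|_H=U^{r-1}\Theta_H$. The left side vanishes to order $m_P-1$ at each rational $P\in H$, and nowhere else.

(2) Parametrize the line by $x=P+tv$, with $P\in\F_q^3$, and take $y=v\times P$. Then $u(x)=t\,y+O(t^q)$. Since $\nabla Q$ has order at least $m_P-1$ in $t$, the form $A$ has order at least $m_P-2$. On the other hand
$$A=t^{r-2}\bigl(\Theta(x,y)+O(t^{q-1})\bigr).$$
The claim follows because $m_P-r\leq\delta\leq q-1$.

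(3) We may assume $\delta>0$. The derivation $\theta=x^q\cdot\nabla$ commutes with the partial derivatives and kills $u$. It also kills $Q$, because $x^q\cdot u=0$. Applying it to $\nabla Q=Au$ gives $\theta A=0$. Thus $x^q\cdot\nabla_x\Theta$ vanishes at $(x,u(x))$. Moreover $x\cdot\nabla_x\Theta=\delta\Theta=0$, as $p$ divides $\delta$.

So $\nabla_x\Theta$ is parallel to $y$ along $X$. The entries of $\nabla_x\Theta\times y$ therefore vanish on $X$. They have degree less than $q$ in $x$, so they vanish on all of $\Fl$. This says that each $\Theta_y$ has zero differential.
\end{proof}

\section{The components of $\Theta$}
\label{sect-lines}

The ring $\kk[x,y]/(x\cdot y)$ is factorial, and $\Theta$ is nonzero in it by Proposition~\ref{lines}(1). Write
$$\Theta=V(x)\prod_i\Phi_i^{\,n_i},$$
where the $\Phi_i$ are distinct irreducible forms of positive degree in $y$. Note that $\deg V\leq\delta$.

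Suppose a factor $\Phi=\Phi_i$ has positive degree in $x$. Its zero set is then an irreducible surface, generically finite over the plane of lines. Let $w=w_i$ be the inseparable degree of this map, a power of $p$. For a general line $y$, the form $\Phi_y$ is the $w$-th power of a squarefree form.

\begin{definition}
A factor $\Phi_i$ is {\em active} if it has positive degree in $x$ and $n_iw_i$ is not divisible by $pr$.
\end{definition}

An active factor has $w\leq r$.

\subsubsection*{Existence of an active factor}

\begin{lemma}\label{V}
The form $V$ is a $p$-th power.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible factor of $V$, of multiplicity $e$. A general line $y$ meets the curve $C=0$ transversally, at points where no other factor of $\Theta$ vanishes. There $\Theta_y$ has order $e$, so $p$ divides $e$ by Proposition~\ref{lines}(3).
\end{proof}

\begin{theorem}\label{active}
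The form $\Theta$ has an active factor.
\end{theorem}

\begin{proof}
Suppose not, and write $\Theta=V\Theta'$. Then $\Theta'_y$ is a $pr$-th power for general $y$. For a polynomial $f(x)$, put $f_\tau=f(x+\tau x^q)$, and let $f^{(r)}$ be the coefficient of $\tau^r$ in $f_\tau$. Since $\alpha_H(x^q)=\alpha_H(x)^q$, we have
$$Q_\tau=Q\prod_{H\in\A}\bigl(1+\tau\alpha_H^{q-1}\bigr).$$
Hence $Q^{(r)}=Q\sigma$, where $\sigma$ is the $r$-th elementary symmetric function of the $\alpha_H^{q-1}$. It is a form of degree $r(q-1)$.

We compute the gradient of $Q_\tau$ in $x$. The entries of $x^q$ have zero differential, and $u(x+\tau x^q)\equiv u(x)\pmod{\tau^q}$. Therefore
$$\nabla Q_\tau\equiv\Theta\bigl(x+\tau x^q,\,u(x)\bigr)\,u(x)\pmod{\tau^q}.$$
The point $x+\tau x^q$ runs along the line $u(x)$, which is general for general $x$. Thus $\Theta'(x+\tau x^q,u(x))\equiv\Theta'(x,u(x))\pmod{\tau^{pr}}$. Taking the coefficient of $\tau^r$, we obtain
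$$V\,\nabla Q^{(r)}=V^{(r)}\,\nabla Q .$$

By Lemma~\ref{V}, both $V$ and $V^{(r)}$ are $p$-th powers. It follows that
$$VQ^{(r)}-V^{(r)}Q=Q\,\bigl(V\sigma-V^{(r)}\bigr)$$
has zero gradient, and is a $p$-th power. Consequently $\alpha_H^{p-1}$ divides $V\sigma-V^{(r)}$ for every simple line $H$. But $p\geq3$ and $r\geq 3$, so
$$(p-1)s_1\geq\tfrac95\bigl((r-1)q+\delta\bigr)>r(q-1)+\delta\geq\deg V+r(q-1).$$
We conclude that $V\sigma=V^{(r)}$.

Evaluate this identity at a rational point $P$ with $V(P)\neq0$. There $V_\tau=(1+\tau)^{\deg V}V$, while Lucas' theorem gives
$$\sigma(P)=\binom{s-m_P}{r}\equiv\frac{s-m_P}{r}\pmod p .$$
So $m_P/r$ is constant modulo $p$ on the rational points off the curve $V=0$.

We exhibit two such points with different values. By \eqref{count}, a simple line $H$ has a point $P$ with $m_P=r$. By Proposition~\ref{lines}(1), $V(P)\neq0$. Projecting from $P$, we see that $V$ vanishes at no more than $\delta(q+1)$ rational points. Also, at most $s(q+1)/r$ rational points lie on lines of $\A$. By \eqref{small},
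$$\frac sr+\delta=q+1-\frac{q-\delta-r\delta}{r}\leq q .$$
The two sets together thus contain at most $q(q+1)$ rational points. So some rational point $P'$ has $m_{P'}=0$ and $V(P')\neq0$, a contradiction.
\end{proof}

\subsubsection*{Counting fibres}
Fix an active factor $\Phi$, of bidegree $(a,b)$ and inseparable degree $w$. Then
\begin{equation}\label{ranges}
1\leq a\leq\delta,\qquad 1\leq b\leq r-2,\qquad w\leq\min(a,r).
\end{equation}
For a rational point $P$, let $o_P$ be the order at $P$ of $\Phi_y$, for a general line $y$ through $P$. This is finite, since the irreducible form $\Phi$ is not divisible by $P\cdot y$. On a special line through $P$ the order can only be larger. Thus $o_P>0$ exactly when the surface $\Phi=0$ contains the fibre of $\Fl$ over $P$.

\begin{lemma}\label{lower}
$s_1a\leq M\sum_P o_P$.
\end{lemma}

\begin{proof}
Let $H$ be simple and $P\in H$ rational. By Proposition~\ref{lines}(1) and (2), the order of $\Theta$ at $P$ along $H$ is no larger than along a general line through $P$. For each factor of $\Theta$ the opposite inequality holds. So equality holds factor by factor, and $\Phi_H$ has order $o_P$ at $P$.

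All zeros of $\Phi_H$ are rational, by Proposition~\ref{lines}(1). Hence $\sum_{P\in H}o_P=a$. Now sum over the simple lines, of which at most $M$ pass through any point.
\end{proof}

\begin{lemma}\label{upper}
$\sum_P o_P\leq 2a(a+b)+w(a+b)^2$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of rational points with $o_P>0$. For each vector $O$, the form $\Phi(x,x\times O)$ has degree $a+b$ and vanishes on $Z$. These forms have no common curve of zeros. Indeed, otherwise the surface $\Phi=0$ would contain the preimage of that curve, hence equal it, contrary to $b\geq1$. Two general linear combinations of them are therefore coprime, and B\'ezout's theorem gives
\begin{equation}\label{Z}
|Z|\leq(a+b)^2 .
\end{equation}

Now choose general coordinates over $\kk$. The points of $Z$ are then $(1,t_P,z_P)$, with the $t_P$ distinct. Restrict $\Phi$ to the pencil of lines through $(0,0,1)$, by setting
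$$\phi(t,z)=\Phi\bigl((1,t,z),(t,-1,0)\bigr).$$
This has degree $a$ in $z$ and degree at most $a+b$ in $t$. For general $t$ it is the $w$-th power of a squarefree polynomial in $z$. Hence $\phi(t,z)=\psi(t,z^w)$, where $\psi(t,\zeta)$ is separable in $\zeta$, of degree $a'=a/w$.

Form the Sylvester matrix of $\psi$ and $\partial\psi/\partial\zeta$, with formal degrees $a'$ and $a'-1$. Its determinant $\rho(t)$ is nonzero, of degree at most $(2a'-1)(a+b)$. For $P\in Z$, the polynomial $\psi(t_P,\zeta)$ vanishes to order at least $o_P/w$ at $z_P^w$. It shares with its derivative a factor of degree at least $o_P/w-1$. The Sylvester matrix has at least this corank at $t_P$, so $\rho$ vanishes there to at least this order. Therefore
$$\sum_{P\in Z}(o_P-w)\leq w(2a'-1)(a+b)\leq2a(a+b).$$
Together with \eqref{Z} this proves the lemma.
\end{proof}

\begin{theorem}\label{plane}
Every divisible arrangement satisfies $\delta M\geq q/10$ and $\delta>\sqrt q/5$.
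\end{theorem}

\begin{proof}
Assume \eqref{contrary}, and let $\Phi$ be an active factor, given by Theorem~\ref{active}. Then $\delta>0$ by \eqref{ranges}, so $\delta\geq r$. By Lemmas~\ref{lower} and \ref{upper},
$$s_1\leq M\Bigl(2(a+b)+\frac{w(a+b)^2}{a}\Bigr).$$
The first term in parentheses is at most $4\delta$. If $a\leq r$, the second is at most $(a+b)^2\leq4r^2\leq4r\delta$. If $a\geq r$, it is at most $4ra\leq4r\delta$. Thus $s_1\leq4(r+1)\delta M$. Since $s_1\geq\frac9{10}(r-1)q$ and $r\geq3$, we get
$$\delta M\geq\frac{9}{40}\cdot\frac{r-1}{r+1}\,q\geq\frac{9q}{80}>\frac q{10},$$
contradicting \eqref{contrary}. This proves the first inequality.

In particular $\delta>0$, so $M\leq\delta+r\leq2\delta$. Hence $\delta^2\geq q/20>q/25$.
\end{proof}

\subsubsection*{Sets in higher dimension}

\begin{theorem}\label{main}
Let $q$ be odd, let $r$ be a divisor of $q$ with $1<r<q$, and let $n\geq2$. Let $S\subseteq\PG(n,q)$ be an $r$-divisible set of excess $\delta$, with at most $M$ points on any hyperplane. Then
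$$\delta>\frac{\sqrt q}{5}\qquad\text{and}\qquad\delta M\geq\frac q{10}.$$
\end{theorem}

\begin{proof}
Clearly $M\geq r$, and $\delta\geq r$ by \eqref{old}. So both claims hold if $r^2\geq q/10$. They also hold if $\delta\geq q$. In the remaining case $r<q/30$, so $q>90$, and $s=|S|<r(q+1)$. It follows that $s/q^2<1/25$.

Choose vectors representing the points of $S$, and a linear map $\pi\colon\F_q^{n+1}\to\F_q^3$ uniformly at random. The probability that $\pi$ kills one of these vectors is at most $s/q^3<1/25$. For two of them, $v$ and $v'$, the images are independent random vectors. So, given $\pi(v)\neq0$, the probability that $\pi(v')$ is a multiple of $\pi(v)$ is $q^{-2}$. The expected number of points sharing their image with another point is therefore less than $s/25$. By Markov's inequality, this number exceeds $s/10$ with probability at most $2/5$.

Hence some $\pi$ maps $S$ to a multiset in $\PG(2,q)$, of size $s$, with at least $9s/10$ simple points. This map is onto. Otherwise the image would lie on a line, and a second line through a simple point would pull back to a hyperplane containing exactly one point of $S$.

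So every line of the plane pulls back to a hyperplane. The dual of the multiset is then a divisible arrangement, with the same $\delta$ and with every $m_P\leq M$. Apply Theorem~\ref{plane}.
\end{proof}

\section{Examples}
\label{sect-ex}

We close with some sets against which the bounds can be measured. Take $r=p$ and $h\geq2$, and let
$$W=\{(x,x^p)\mid x\in\F_q\}\subset\F_q^2 .$$
This $\F_p$-subspace determines $N=(q-1)/(p-1)$ directions. A line in one of these directions meets each coset of $W$ in $0$ or $p$ points. A line in any other direction meets each coset exactly once. Let $D$ be the set of the $q+1-N$ points at infinity that $W$ does not determine. Note that $p$ divides $|D|$. The sets $W$ and $D$ are those used by Key, McDonough and Mavron \cite{KMM} to construct words of small weight in the dual code of the plane. We claim no novelty for the examples.

\begin{example}\label{bounded}
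Let $S=W\oplus\F_pv$ with $v\notin W$. Since $|S|=pq>q$, the subspace $S$ meets every line through the origin nontrivially, and it does so in at most $p^2$ points. So every line of $\PG(2,q)$ contains $0$, $p$ or $p^2$ points of $S$. Here $\delta=q-p$ and $M\leq p^2$.

Thus the inequality $\delta M\geq q/10$ is sharp up to a factor depending on $p$. Fix $M\geq p^2$, and consider the $p$-divisible plane sets with at most $M$ points on a line. Their least excess lies between $q/(10M)$ and $q-p$.
\end{example}

\begin{example}\label{cosets}
Let $S$ be the union of $D$ and $p-1$ distinct cosets of $W$. An affine line through a point of $D$ contains $p$ points of $S$. Any other affine line meets each coset in $0$ or $p$ points, and the line at infinity contains $|D|$ points. So $S$ is $p$-divisible, with
$$\delta=\frac{(p-2)(q-p)}{p-1}.$$
For $q=p^2$ this equals $p(p-2)$, and \eqref{old} is attained.
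\end{example}

The next example shows that two of our hypotheses cannot be dropped.

\begin{example}
Give the points of $W$ multiplicity one, and those of $D$ multiplicity $p-1$. The resulting multiset meets every line in a multiple of $p$ points. Its size is $(p-1)q+p$, so $\delta=0$. Only $q$ of its points are simple, and the degree comparison in the proof of Theorem~\ref{active} fails. Some lower bound on $s_1$ is therefore needed in Theorem~\ref{plane}. See \cite{CLMT} for more on divisible multisets.

The same comparison fails for $p=2$, when $(p-1)s_1$ is too small. It has to fail, in view of Denniston's arcs.
\end{example}

For odd $p$, Theorem~\ref{main} and Example~\ref{cosets} place the least excess of a $p$-divisible set in $\PG(2,q)$ between $\sqrt q/5$ and $(p-2)(q-p)/(p-1)$. We expect the upper value to be correct, but have no proof. By Theorem~\ref{main}, any family of sets with $\delta=o(q)$ would have to contain arbitrarily long secants.

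\end{document}
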